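\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{{}^*\!R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tw}[1]{{}^{#1}\!}
\newcommand{\hlf}{\tfrac12}
\let\la=\lambda
\let\La=\Lambda
\let\De=\Delta
\let\vhi=\varphi
\let\eps=\varepsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
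\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Optimal bounds for Harish-Chandra series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In good characteristic, Dudas and Malle bounded the $a$-value of a simple
unipotent module of a finite reductive group from below in terms of the Levi
subgroup of its Harish-Chandra series. We determine the best possible bound of
this kind, for every type and every non-defining prime $\ell$. For classical
groups it depends on the order of $q$ modulo $\ell$ and can exceed their bound
by an unbounded factor. Using a recent theorem of Eteve we also remove the
assumption on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Let $\bG$ be a connected reductive group over $\FF_q$ with Frobenius map $F$,
and let $\ell$ be a prime not dividing $q$. The simple modules of $G=\bG^F$ in
characteristic $\ell$ fall into Harish-Chandra series, indexed by cuspidal
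modules of Levi subgroups. Dudas and Malle \cite[Thm.~2.2]{DM} showed that, in
good characteristic, a unipotent module in a series with Levi subgroup $L$ has
$a$-value at least a number $a_{\min}(L)$ defined by the cuspidal unipotent
classes of \cite{GM96}. This number does not depend on $\ell$ and need not be
attained. In type $B_3$ it equals $3$, whereas for odd $\ell$ no cuspidal
module has $a$-value below $4$.
\smallskip

Here we determine the best possible bound $c_\ell(L)$ for all $L$ and all $\ell$
(see Theorem~\ref{thm:main}). The main case is that of classical groups at
unitary primes. There we find all $a$-values of cuspidal modules: they are the
values of a quadratic function on finite sets whose gaps satisfy a congruence
condition. It follows that for odd $\ell$ a classical group satisfies
$$c_\ell(G)\ \ge\ a_s-\binom{j}{2},$$
where $j$ is the distance to the next rank carrying a cuspidal unipotent
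character and $a_s$ is the $a$-value of that character. Equality holds when
$\ell\mid q+1$, subject to a parity condition in type $D$
(Corollary~\ref{cor:closed}). We also obtain the order of magnitude of
$c_\ell(G)$, uniformly in $\ell$. When finite, it ranges from $n^{3/2}$, the order
of $a_{\min}$ in rank $n$, up to $n^2$ (Corollary~\ref{cor:order}). The prime
$\ell=2$ behaves differently: for it the bound of Dudas and Malle turns out to
be attained in types $B$ and $C$.

Our treatment of unitary primes uses the idea of Dudas, Varagnolo and Vasserot
\cite{DVV}, modelled on \cite{SV}, of viewing cuspidal modules as highest weight
vectors in a Fock space. For unitary groups, under restrictions on $\ell$, this
has led to a description of the cuspidal modules by crystals
\cite{DVV,Ger,No}; for large $\ell\mid q+1$ see \cite{GHM}. In
Sections~\ref{sec:res} and~\ref{sec:unitary} we give a direct argument covering
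all classical types and all unitary primes, and compute the $a$-values.
Section~\ref{sec:two} deals with $\ell=2$ by means of generalised
Gelfand--Graev representations, following \cite{Ge94,GM96}. The passage to bad
characteristic in Section~\ref{sec:bad} relies on the preprint \cite{Et}, which
is used nowhere else. The numerical consequences are derived in
Section~\ref{sec:values}.

\section{The optimal bound}\label{sec:bound}
Let $p$ be the characteristic of $\FF_q$ and $(K,\cO,\kk)$ a sufficiently large
$\ell$-modular system, with $\kk$ algebraically closed. Levi subgroups are
$1$-split unless stated otherwise.

\subsection{Lusztig's $a$-function}\label{subsec:a}
A simple $\kk G$-module is \emph{unipotent} if it lies in a unipotent block.
Equivalently, it occurs in the reduction $\rho^0$ of a unipotent character
$\rho$; indeed the regular character is uniform, and $R_T^G(\vartheta)^0=R_T^G(1)^0$
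for $\vartheta$ of $\ell$-power order. We write $a_\rho$ for the order of
vanishing at $0$ of the degree polynomial of $\rho$. As in \cite{DM}, $a_S$ is
the least $a_\rho$ over the unipotent characters $\rho$ such that $S$ occurs in
$\rho^0$. Put
$$c_\ell(G)=\min\{a_S\mid S\text{ a cuspidal unipotent simple $\kk G$-module}\},$$
with $\min\emptyset=\infty$.

The image of $G$ in $G_\ad$ is normal and contains all unipotent elements, and
the unipotent characters of the two groups correspond. So
$c_\ell(G)=c_\ell(G_\ad)$ by Clifford theory. If $G_\ad=\prod G_i(q^{r_i})$ with
each $\bG_i$ simple, then $c_\ell(G)=\sum r_i\,c_\ell(G_i(q^{r_i}))$. It thus
suffices to compute $c_\ell$ for simple groups, of any convenient isogeny type.

\subsection{Wave front set and triangularity}
Assume in this subsection that $p$ is good. For $u\in G$ unipotent let
$\gamma_u$ be the generalised Gelfand--Graev character; it is the character of
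a projective $\cO G$-module. We use the following theorem of Lusztig,
Achar--Aubert and Taylor, see \cite[\S2]{DM}.

\begin{thm}\label{thm:wave}
 Every irreducible character $\rho$ of $G$ has a \emph{wave front set}, that is,
 a unipotent class $C$ such that $\langle\gamma_u,\rho\rangle\ne0$ for some
 $u\in C^F$, and $\langle\gamma_u,\rho\rangle=0$ for $u\notin\overline C$.
\end{thm}

Two unipotent characters have the same wave front set $C$ exactly when they lie
in the same family. The class $C$ is then special, and their $a$-value, written
$a_{d(C)}$ in \cite{DM}, is a strictly increasing function of $C$ for the closure
order.

\begin{lem}\label{lem:tri}
 Assume that $\ell$ is good and prime to $|Z(\bG)/Z^\circ(\bG)|$. There is a
 bijection $\rho\mapsto S_\rho$ from unipotent characters to unipotent simple
 modules such that $\rho^0-[S_\rho]$ is a sum of classes $[S_{\rho'}]$ with
 $a_{\rho'}<a_\rho$. In particular $a_{S_\rho}=a_\rho$.
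\end{lem}

\begin{proof}
Order the families by the dimension of their wave front sets. By
\cite[Thm.~A]{BDT} the decomposition matrix of the unipotent characters is then
square and block lower triangular, with identity matrices on the diagonal. This
defines $S_\rho$. Choose $u$ in the wave front set of $\rho$ with
$\langle\gamma_u,\rho\rangle\ne0$. As $\gamma_u$ is orthogonal to all earlier
families, it contains the projective cover of $S_\rho$. So any other unipotent
character involving $S_\rho$ has a strictly larger wave front set.
\end{proof}

\subsection{Admissible sets}\label{subsec:adm}
Let $\bG$ be simple of classical type. Put $v=q^2$ in type $\tw2A$ and $v=q$
otherwise, and let $e$ be the order of $v$ modulo $\ell$. In type $\tw2A$ the
prime $\ell$ is \emph{unitary} if $e$ is odd and $\ell\mid q^e+1$; this includes
$\ell=2$. In types $B$, $C$, $D$ and $\tw2D$ it is \emph{unitary} if $e$ is even.
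The remaining odd primes are \emph{linear}. We write $D_n^+=D_n$ and
$D_n^-=\tw2D_n$.

Let $\ell$ be unitary. Put $\cP=\{1,2,3,\ldots\}$ if $e$ is odd and
$\cP=\{\frac12,\frac32,\frac52,\ldots\}$ if $e$ is even, and let
$\alpha_0=\min\cP-\hlf$. A \emph{gap} of a finite set $\De\subset\cP$ is an
interval $[u,u']$ such that $u+\hlf,u+\frac32,\ldots,u'-\hlf$ is a finite maximal
string of consecutive elements of $\cP\setminus\De$. We call $\De$
\emph{admissible} if every gap $[u,u']$ satisfies
$$u'\equiv\pm u\pmod e\qquad\text{and}\qquad [u,u']\cap(\tfrac e2+e\ZZ)\ne\emptyset.$$
Let $\Sigma(\De)$ be the sum of the elements of $\De$. Let $w(\De)$ be the sum,
over $m\in\De$, of the integer nearest to $m/e$. Let $b(\De)$ be the distance
from $\max\De+\hlf$ to $e\ZZ$, with $b(\emptyset)=\alpha_0$. Table~\ref{tab:adm}
defines a finite collection $\cA(G)$ of admissible sets and a function $a$ on it.

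\begin{table}[htbp]
\[\renewcommand{\arraystretch}{1.4}\begin{array}{c|l|l}
 G&\text{condition for }\De\in\cA(G)& a(\De)\\ \hline
 \tw2A_{n-1}&\Sigma(\De)=n&\sum_{m\in\De}\binom m2\\
 B_n,\ C_n&\Sigma(\De)=2n+\hlf&\frac18+\frac1{16}\sum_{m\in\De}(4m^2-4m-1)\\
 D_n^\eps&\Sigma(\De)=2n,\ (-1)^{w(\De)+b(\De)/2}=\eps&
   \frac1{16}\sum_{m\in\De}(4m^2-4m-1)
\end{array}\]
\caption{Admissible sets for classical groups}\label{tab:adm}
\end{table}

\begin{lem}\label{lem:windows}
 A finite set $\De\subset\cP$ is admissible if and only if
 \begin{equation}\label{eq:windows}
  \De=\bigcup_{k\ge0}\cP\cap(ek+\alpha_k,\,ek+\beta_k)
 \end{equation}
 for some $\beta_0,\alpha_1,\beta_1,\ldots\in[-\frac e2,\frac e2]\cap(\frac e2+\ZZ)$
 with $\alpha_k\le\beta_k$ and $|\alpha_{k+1}|=|\beta_k|$ for all $k\ge0$. In that case
 \begin{equation}\label{eq:sum}
  \Sigma(\De)=e\,w(\De)+\hlf\big(b(\De)^2-\alpha_0^2\big).
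 \end{equation}
\end{lem}

\begin{proof}
A gap of the set \eqref{eq:windows} has the form $[ek+\beta_k,ek'+\alpha_{k'}]$
with $k<k'$ and $\alpha_j=\beta_j$ for $k<j<k'$, so it satisfies both conditions.
Conversely, by the second condition an admissible set meets each interval
$(ek-\frac e2,ek+\frac e2)$ in a string of consecutive elements, which for $k=0$
is an initial segment of $\cP$. This defines $\alpha_k,\beta_k$ when $k=0$ or
the string is non-empty; otherwise put $\alpha_k=\beta_k=\beta_{k-1}$. Successive
strings are separated by a gap or meet at a point of $\frac e2+e\ZZ$, whence
$|\alpha_{k+1}|=|\beta_k|$. Finally the $k$th string has sum
$ek(\beta_k-\alpha_k)+\hlf(\beta_k^2-\alpha_k^2)$, and $|\beta_k|=b(\De)$ for large $k$.
\end{proof}

\subsection{Harish-Chandra series and $a$-value}

\begin{thm}\label{thm:main}
 Let $\bG$ be connected reductive, in any characteristic $p$, and let
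 $\ell\ne p$. A unipotent simple $\kk G$-module $S$ in the Harish-Chandra series
 of a cuspidal pair $(L,X)$ satisfies $a_S\ge c_\ell(L)$. For simple $\bG$ the
 number $c_\ell(G)$ is as follows.
 \begin{enumerate}
 \item[\rm(a)] In types $G_2$, $\tw3D_4$, $F_4$, $E_6$, $\tw2E_6$, $E_7$, $E_8$ it
  is $1,3,4,7,7,11,16$ respectively.
 \item[\rm(b)] In type $A_{n-1}$ it is $\binom n2$ if $n=e\ell^i$ for some $i\ge0$,
  and $\infty$ otherwise.
 \item[\rm(c)] In the other classical types, for linear $\ell$, it is the $a$-value
  of the cuspidal unipotent character of $G$ if there is one, and $\infty$ otherwise.
 \item[\rm(d)] In these types, for unitary $\ell$, it is
  $\min\{a(\De)\mid\De\in\cA(G)\}$.
 \item[\rm(e)] In types $B_n$, $C_n$, $D_n^\eps$, for $\ell=2$, it is the least
  $a_{d(C)}$ over the following classes $C$. The Jordan blocks of $C$ all have odd
  size (even size in type $C_n$), and no size occurs more than twice. In type
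  $D_n^\eps$, if there are $s$ sizes and each occurs twice, then $(-1)^s=\eps$.
 \end{enumerate}
\end{thm}

Taking $G=L$ shows that no better bound in terms of $L$ and $\ell$ exists. The
value $c_\ell(L)=\infty$ means that $L$ carries no unipotent series. For good
$p$, parts (a)--(c) follow quickly from known results; the work lies in (d) and~(e).

\section{Harish-Chandra restriction in classical groups}\label{sec:res}
In this section and the next, $G_n$ is the full isometry group of a hermitian,
symplectic or quadratic space of Witt index $n$ with a fixed anisotropic kernel,
and $q$ is odd except possibly in the hermitian case. Its Levi subgroups
$G_{n'}\times\prod\GL_{m_i}(v)$ come from flags of isotropic subspaces. The
Mackey formula holds with $W(B_n)$ as Weyl group. A character or simple module
of an orthogonal group is called unipotent if it lies above a unipotent one of
the special orthogonal group, whose $a$-value it inherits. In dimension at least
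$3$ cuspidality is inherited as well. Lemma~\ref{lem:tri} extends to orthogonal
groups for odd $\ell$ by Clifford theory, since its bijection is unique and hence
equivariant.

\subsection{Unipotent characters}
Let $\rho_0$ be a cuspidal unipotent character of $G_{n_0}$. The Hecke algebra of
its series in $G_{n_0+r}$ has type $B_r$ and parameters $(v^\kappa,v)$. Here
$\kappa=t+\hlf$ if $G_{n_0}=\GU_{t(t+1)/2}(q)$, and otherwise $\kappa$ is the
defect of the symbol of $\rho_0$. The characters in the series are labelled by
bipartitions $(\la^0,\la^1)$. We record such a label by an \emph{abacus} $\La$.
Its row $0$ has positions $\kappa+\ZZ$ and beads at $\kappa+\la^0_j-j+1$, and its
row $1$ has positions $\ZZ$ and beads at $\la^1_j-j+1$, for $j\ge1$. In the
hermitian case the doubled positions form a $\beta$-set of the usual partition
label. Otherwise the two rows form the usual symbol.

Truncate all abaci at a fixed low position. By the degree formulas
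\cite[\S13.8]{Ca}, the $a$-value is $\sum\min(x,x')$, summed over all pairs of
beads, up to an additive constant and a factor $2$ in the hermitian case. By
concavity of the minimum,
\begin{equation}\label{eq:mono}
 \text{this sum increases strictly if $\{x+1,x'\}$ is replaced by $\{x,x'+1\}$, $x'<x$.}
\end{equation}

\subsection{An intertwining operator}
Let $L=G_n\times\GL_m(v)\le G_{n+m}$, and let $\pi_U$ be the averaging idempotent
of the corresponding unipotent radical $U$. Let $\sigma\in G_{n+m}$ fix the space
of $G_n$ pointwise and exchange, up to sign, dual bases of the two isotropic
$m$-spaces stabilised by $L$. By \cite{HL}, right multiplication by
$\pi_U\sigma\pi_U$ gives an isomorphism
$$\theta\colon R_L^{G_{n+m}}(M\otimes Y)\to R_L^{G_{n+m}}(M\otimes{}^\sigma Y)$$
over $K$, $\cO$ or $\kk$, natural in $M$ and $Y$. If ${}^\sigma Y\cong Y$ we fix
an isomorphism and view $\theta$ as an automorphism.

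For $m=1$ and $Y$ trivial we denote this induction functor by $\sF$, and we
rescale $\theta$ by $v^n$. Over $\kk$ we write $\sF_a$ for its generalised
$a$-eigenspace. This is the construction of \cite{DVV}. The $r$ operators
induced by $\theta$ on $\sF^r\rho_0$ are, up to a common scalar, the Jucys--Murphy
elements of the Hecke algebra. So there is $c\in\cO^\times$, depending only on
$\rho_0$, with the following property for each $\rho$ in the series: on the
constituent of $\sF\rho$ obtained by moving a bead of row $h$ from $x$ to $x+1$,
\begin{equation}\label{eq:JM}
 \theta\text{ acts by }(-1)^h\,c\,v^x.
\end{equation}

We recall some results of Dipper and James \cite{Di,Ja}. The group $\GL_m(v)$ has
a cuspidal unipotent simple module $Y$ exactly when $m=1$ or $m=e\ell^i$, and
then $Y$ is unique. For $m>1$ it lifts to a cuspidal lattice $\tilde Y$ labelled
by an $\ell$-element $s$ of degree $m$ over $\FF_v$. The endomorphism algebra of
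the module induced from $Y^{\otimes r}$ to $\GL_{rm}(v)$ is the Hecke algebra of
$\fS_r$ with parameter $v^m$.

\begin{lem}\label{lem:eigen}
 Let $\ell$ be unitary or $\ell=2$. Let $Y$ be as above, with $m>1$ or $e=1$.
 For any unipotent simple $\kk G_n$-module $S$, the operator $\theta$ has only one
 eigenvalue on $R_L^{G_{n+m}}(S\otimes Y)$.
\end{lem}

\begin{proof}
By naturality we may replace $S$ by the reduction of a lattice with unipotent
character $\rho$. For $m=1$ we have $q\equiv-1\pmod\ell$, and all the numbers
\eqref{eq:JM} are congruent. So let $m>1$ and put
$R=R_L^{G_{n+m}}(\rho\otimes\tilde Y)$. As $\tilde Y$ is cuspidal and not
unipotent, only $1$ and $\sigma$ can contribute to $\End(R)$ in the Mackey formula.

Suppose ${}^\sigma\tilde Y\cong\tilde Y$. Then $R$ has two irreducible
constituents $\chi_1,\chi_2$, on which $\theta$ acts by units $c_1,c_2$. The
trace of $\theta$ is zero since $\sigma\notin LU$, so
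$c_1/c_2=-\chi_2(1)/\chi_1(1)$. For $\ell=2$ this rational unit is congruent to
$1$, as required. If $\ell=2$ and ${}^\sigma\tilde Y\not\cong\tilde Y$, then $R$ is
irreducible. So $\theta^2$ is a scalar on its reduction, which again suffices.

Let $\ell$ be odd. Then $s^{v^{m/2}}=s^{-1}$, because $\ell$ is unitary and the
unit group modulo the order of $s$ is cyclic. Hence
${}^\sigma\tilde Y\cong\tilde Y$. Write $G_n^\circ$ for the points of the identity
component and $\rho^\circ$ for a constituent of $\rho$ on $G_n^\circ$. The
centraliser of $s$ in the dual group is dual to the non-split Levi subgroup
$M=G_n^\circ\times\GU_2(v^{m/2})$. By transitivity of Lusztig induction,
$\rho^\circ\otimes\tilde Y$ induces to
$$\pm R_M^{G_{n+m}^\circ}\big(\hat s\cdot(\rho^\circ\otimes(1+\mathrm{St}))\big).$$
By \cite[13.25]{DiMi} this is a sum of two irreducible characters with degree
ratio $v^{m/2}$. The restriction of $R$ is a sum of conjugates of this character.
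Therefore $\chi_2(1)/\chi_1(1)=v^{\pm m/2}\equiv-1$, and $c_1\equiv c_2$.
\end{proof}

\subsection{Detecting cuspidal modules}

\begin{prop}\label{prop:span}
 Let $\ell$ be unitary or $\ell=2$. Let $\xi=\sum n_S[S]$ be a $K$-linear
 combination of unipotent simple $\kk G_n$-modules. Assume that
 \begin{enumerate}
 \item[\rm(1)] $\sR_M^{G_n}(\xi)=0$ for all proper Levi subgroups $M$; and
 \item[\rm(2)] if $e>1$, then $\sum n_S\dim\Hom(\sF_aP,S)=0$ for all $a\in\kk$ and
  all projective $\kk G_{n-1}$-modules $P$.
 \end{enumerate}
 Then every $S$ with $n_S\ne0$ is cuspidal.
\end{prop}

\begin{proof}
Write $G=G_n$, and let $S$ always range over the support of $\xi$. Suppose the
claim fails. Take $m\ge1$ minimal such that some $S$ has non-zero Harish-Chandra
restriction to $G_{n-m}\times\GL_m(v)$. Then take $r$ maximal such that some $S$
has non-zero restriction to $L=G_{n-rm}\times\GL_m(v)^r$. Any composition factor
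$Z$ of any $\sR_L^G(S)$ has the form $S'\otimes Y^{\otimes r}$, with $Y$ cuspidal
and with $S'$ restricting to zero on $G_{n-rm-m'}\times\GL_{m'}(v)$ for
$1\le m'\le m$. So only $N_G(L)/L\cong W(B_r)$ contributes to the Mackey formula
(normalisers being taken in the algebraic group), and
$$\sR_L^GR_L^G(Z)\cong Z^{\oplus 2^rr!}.$$
Applying this to a simple submodule $Z$ of $\sR_L^G(S)$, we see that $S$ is a
quotient of $R_L^G(Z)$ and that $\sR_L^G(S)$ is a direct sum of copies of $Z$.

Fix one such $Z$, with projective cover $P_Z$. Put $H=\End(R_L^GZ)$ and
$Q=R_L^G(P_Z)$. By adjunction and semisimplicity, every map from $Q$ to $R_L^G(Z)$
or to some $S$ factors through $Q\twoheadrightarrow R_L^G(Z)$. Hence $H$ is a
quotient of $\End(Q)$, and
$$E_S:=\Hom(R_L^GZ,S)=\Hom(Q,S).$$
As $Q$ is projective, the non-zero $E_S$ are pairwise non-isomorphic simple
$H$-modules. There is at least one of them.

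The algebra $H$ has the usual basis $(B_x)_{x\in W(B_r)}$, where $B_x$ is given
by $\pi_U\dot x\pi_U$ together with an isomorphism ${}^{\dot x}Z\cong Z$. These
elements multiply as in $W(B_r)$, up to scalars, when lengths add. Represent the
simple reflections by $\sigma$ and by transpositions of the blocks $\GL_m(v)$,
the latter acting on $Z$ by permuting tensor factors. This gives generators
$\theta_1,\tau_1,\ldots,\tau_{r-1}$ of $H$ satisfying the braid relations of type
$B_r$, with $\theta_1$ induced by $\theta$.

First assume $m>1$ or $e=1$. Then $v^m=1$ in $\kk$, so after rescaling the
$\tau_j$ generate a subalgebra $H'\cong\kk\fS_r$. The elements
$\theta_{j+1}=\tau_j\theta_j\tau_j$ and $\theta_1$ commute and are permuted by
$\fS_r$. By Lemma~\ref{lem:eigen} they have a single common eigenvalue $a$. Thus
the $\theta_j-a$ generate a nilpotent ideal, and the non-zero $E_S$ remain simple
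and pairwise non-isomorphic over $H'$. Let $M=G_{n-rm}\times\GL_{rm}(v)$ and
$Q'=R_L^M(P_Z)$. As before, $H'=\End(R_L^MZ)$ is a quotient of $\End(Q')$. The
exact functor $\Hom(Q',-)$ sends $\sR_M^G(S)$ to $E_S|_{H'}$. So (1) gives
$\sum n_S[E_S|_{H'}]=0$, a contradiction.

Now assume $m=1<e$. Then $H$ is a quotient of the affine Hecke algebra of
$\GL_r$ with parameter $v\ne1$, whose polynomial generators act by the $r$ operators
induced by $\theta$ on $\sF^rS'$. We have $Q=\sF^rP_{S'}$, so the generalised
weight space of $E_S$ of weight $(a_1,\ldots,a_r)$ is
$\Hom(\sF_{a_r}\cdots\sF_{a_1}P_{S'},S)$. By (2) the formal characters of the
$E_S$ satisfy a non-trivial linear relation. But the formal characters of the
simple modules of this affine Hecke algebra are linearly independent (see
\cite{Gr}; compare \cite[Thm.~5.3.1]{Kl}).
\end{proof}

\section{Cuspidal modules at unitary primes}\label{sec:unitary}
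Throughout this section $\ell$ is unitary. Thus $\frac e2\in\kappa+\ZZ$, and
$v^{e/2}=-1$ in $\kk$.

\subsection{The Fock space}
Let $\cF$ be the $K$-span of the series of $\rho_0$ in all the $G_n$, with the
abaci as an orthonormal basis, graded by $|\la^0|+|\la^1|$. The \emph{residue} of
position $x$ in row $h$ is $x+he/2$ modulo $e$. There are $e$ residues. For residue
$i$ the number \eqref{eq:JM} reduces to $cv^i$, and these reductions are distinct.
The \emph{weight} of an abacus records, for each $i$, the number of one-step
moves starting at residue $i$ needed to obtain it from the abacus of $\rho_0$.

Let $f_{i,m}$ be the sum over all ways of moving a bead of residue $i$ up $m$ places
to an empty position of its row, with a sign $-1$ for each bead jumped. Put
$f_i=f_{i,1}$ and $p_m=\sum_if_{i,m}$, and denote adjoints by a star. Identify the
unipotent characters of the groups $\GL_m(v)$ with Schur functions. By the
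Howlett--Lehrer comparison theorem, Harish-Chandra induction is the action of
symmetric functions on $\cF$ in which the power sums act as the $p_m$. In
particular the Steinberg character $\mathrm{St}_m$ acts as the sum over all ways
of moving $m$ distinct beads up one place each. Set
$$V(\rho_0)=\bigcap_i\ker f_i^*\ \cap\ \bigcap_{m\ge1}\ker p_m^*.$$
The commutator $[f_{i+m},f_{i,m}]$ equals $f_{i,m+1}$ if $e\nmid m+1$, and
$f_{i,m+1}-f_{i-1,m+1}$ otherwise. By induction on $m$, a vector killed by all
$f_i^*$ and all $p_{ek}^*$ is killed by all $f_{i,m}^*$. So only the $m$ divisible by
$e$ are needed to define $V(\rho_0)$. In particular this space is graded by weight.

\begin{lem}\label{lem:V}
 Written in terms of unipotent characters by Lemma~\ref{lem:tri}, the cuspidal
 unipotent simple modules of the groups $G_n$ form a basis of
 $\bigoplus_{\rho_0}V(\rho_0)$.
\end{lem}

\begin{proof}
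Condition (1) of Proposition~\ref{prop:span} says that each component of $\xi$ is
killed by all $p_m^*$. If $e=1$ then $f_i=p_1$. If $e>1$, note that the unipotent
parts of projective characters span all unipotent characters. On the series of
$\rho_0$ the functor $\sF_a$ acts on them as $f_i$ if $a=cv^i$, and as zero if
there is no such $i$. So (2) says that each component is killed by all $f_i^*$.
Cuspidal modules satisfy (1) and (2), and the proposition gives the converse.
\end{proof}

\subsection{Tight abaci}
The positions of a given residue form a chain, in which position $x$ of row $h$
comes just above position $x-\frac e2$ of row $1-h$. Let
$z_{i,1}>z_{i,2}>\cdots$ be the beads of residue $i$. The $e$ beads $z_{i,k}$
with $k$ fixed form the $k$th \emph{layer}. Call an abacus \emph{cylindric} if
$$z_{i+1,k}\le z_{i,k}+1\qquad\text{for all $i$ and $k$}$$
(for the role of cylindric multipartitions in Fock spaces see \cite{Ger2}).

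Let $I_k$ be the set of positions lying weakly below the $k$th bead of their
chain. The abacus is cylindric exactly when each $I_k$ meets row $h$ in a
half-line $\{x\le t_k^h\}$, where $t_k^h$ is a position of that row. The set $I_k$
is closed under descent in the chains, the $k$th layer consists of its top
element in each chain, and $I_{k+1}$ lies in the rest of $I_k$. Hence
\begin{equation}\label{eq:thresholds}
 y_k:=t_k^0-t_k^1\in[-\tfrac e2,\tfrac e2],\qquad
 g_k^h:=t_k^{1-h}-\tfrac e2-t_{k+1}^h\ge0 .
\end{equation}
The $k$th layer fills the interval $(t_k^{1-h}-\frac e2,\,t_k^h]$ of row $h$, and is
followed there by $g_k^h$ empty positions. Conversely, any positions $t_k^h$
satisfying \eqref{eq:thresholds}, with almost all $g_k^h$ zero, define a cylindric
abacus, up to translation and exchange of the rows. We call a cylindric abacus
\emph{tight} if $\min(g_k^0,g_k^1)=0$ for all $k\ge1$.

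\begin{prop}\label{prop:fock}
 \leavevmode
 \begin{enumerate}
 \item[\rm(a)] An abacus of maximal $a$-value in the support of a vector
  $\xi\in V(\rho_0)$ is tight.
 \item[\rm(b)] In each degree, $\dim V(\rho_0)$ is the number of tight abaci.
 \end{enumerate}
\end{prop}

\begin{proof}
For $e=1$ every abacus is cylindric. For $e>1$, an \emph{$i$-node} is a pair of
positions $x,x+1$ in one row, with $x$ of residue $i$, containing exactly one
bead. It is \emph{addable} if the bead is at $x$ and \emph{removable} otherwise.
The $i$-nodes are disjoint and totally ordered by $x$. Counting beads above a given
position shows that an abacus is cylindric if and only if, for all $i$ and $j$, at
most half of the $j$ highest $i$-nodes are removable.

(a) Let $\La$ be the abacus in question. We may assume that $\xi$ is a weight
vector. Suppose $\La$ is not cylindric, so that the above condition fails for some
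$i$ and $j$. Say $\La$ has $N$ $i$-nodes, of which $r$ are removable. Permuting
their states, we obtain from $\La$ a basis of the permutation module of $\fS_N$ on
$r$-subsets. The projection of $\xi$ to this module is non-zero and killed by
$f_i^*$. So $2r\le N$ and the projection lies in the Specht module $S^{(N-r,r)}$.
We now use a Garnir relation. Let $J$ consist of the removable nodes among the $j$
highest, together with the addable nodes among the others. Then $|J|>N-r$, so
$\fS_J$ has no invariants in the Specht module. Thus the coefficients of $\xi$ on
the $\fS_J$-orbit of $\La$ add up to zero. But by \eqref{eq:mono} all other
members of this orbit have larger $a$-value than $\La$, a contradiction.

So $\La$ is cylindric. Suppose that $g_k^0,g_k^1\ge1$. Moving the first $k$ layers
down one place gives a cylindric abacus $\La^-$. A term of
$\mathrm{St}_{ek}\cdot\La^-$ with the weight of $\La$ arises by moving up exactly
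$k$ beads of each residue. Moving the $k$ highest ones gives $\La$. By
\eqref{eq:mono}, any other choice gives a larger $a$-value. Therefore
$\langle\mathrm{St}_{ek}\cdot\La^-,\xi\rangle\ne0$, although $\xi$ is killed by all
$p_m^*$. So $\La$ is tight.

(b) For $e>1$ let $\cF_0=\bigcap\ker f_i^*$, and for $e=1$ let $\cF_0=\cF$. For
$e>1$ the $f_i$ and $f_i^*$ make $\cF$ a level two Fock space for
$\widehat{\mathfrak{sl}}_e$. By \cite{JMMO} (see \cite[Ch.~6]{GJ}), the highest
weight vertices of its crystal are given by the above condition on $i$-nodes. So
in all cases the graded dimension of $\cF_0$ counts cylindric abaci. The operators
$p_{ek},p_{ek}^*$ preserve $\cF_0$ and form a Heisenberg algebra, whence
$$\cF_0\cong V(\rho_0)\otimes K[p_e,p_{2e},\ldots].$$
On the other hand, moving the first $k$ layers of a cylindric abacus up one place
adds $ek$ to the degree and $1$ to $g_k^0$ and $g_k^1$, and fixes all other $g_j^h$.
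Every cylindric abacus arises from a unique tight one by a unique multiset of such
moves. Cancelling $\prod_k(1-X^{ek})^{-1}$ from the two generating functions
proves (b).
\end{proof}

\begin{thm}\label{thm:tight}
 The module $S_\rho$ is cuspidal if and only if the abacus of $\rho$ is tight.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tri}, $\rho$ has maximal $a$-value in the support of $[S_\rho]$.
So the condition is necessary by Lemma~\ref{lem:V} and
Proposition~\ref{prop:fock}(a). By part (b), $G_n$ has as many cuspidal unipotent
simple modules as characters with a tight abacus.
\end{proof}

\subsection{The $a$-values}

\begin{prop}\label{prop:unitary}
 Let $G$ be as in Table~\ref{tab:adm}, with $p$ good and $\ell$ unitary. The
 $a$-values of the cuspidal unipotent simple $\kk G$-modules are exactly the numbers
 $a(\De)$ with $\De\in\cA(G)$.
\end{prop}

\begin{proof}
Let $\La$ be tight. To each empty position $x$, in either row, which is not above
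the highest bead we attach the number
$$m=\#\{\text{beads at positions}>x\}+\hlf\,\#\{\text{beads at position }x\}.$$
The empty positions $x>t_1^h$ of the rows $h=0,1$ give the elements of
$\cP\cap(0,|y_1|)$. Next note that $g_k^1-g_k^0=y_k+y_{k+1}$. Suppose $g_k^0>0$.
Then $g_k^1=0$, so in row $1$ the layers $k$ and $k+1$ fill the whole interval
$(t_{k+1}^0-\frac e2,\,t_k^1]$. An empty position
$x\in(t_{k+1}^0,\,t_k^1-\frac e2]$ of row $0$ therefore gives
$$m=e(k-1)+(y_k+\tfrac e2)+(t_k^1-x+\hlf).$$
The three terms come from the first $k-1$ layers, from row $0$ of layer $k$, and
from the rest of row $1$. These numbers fill $\cP\cap(ek+y_k,\,ek-y_{k+1})$.
Symmetrically, if $g_k^1>0$ we obtain $\cP\cap(ek-y_k,\,ek+y_{k+1})$.

So the numbers $m$ are distinct and form a set $\De$ of the shape
\eqref{eq:windows}, with $|\beta_k|=|y_{k+1}|$. Conversely, given such a set, put
$y_1=\beta_0$, and recursively $y_{k+1}=-\beta_k$ if $y_k=\alpha_k$ and
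$y_{k+1}=\beta_k$ otherwise. This determines a tight abacus giving $\De$. Hence the
sets obtained, for varying $\kappa$, are precisely the admissible ones. It remains
to read off the group and the $a$-value from $\De$.

In the hermitian case the numbers $m$ are the column lengths of the partition
labelling the character. So the group is $\GU_{\Sigma(\De)}(q)$ and the $a$-value
is $\sum\binom m2$.

In the other cases, view $\La$ as a finite symbol with $0$ in both rows, and let
$N(x)$ be the number of its entries $\ge x$. Its rank and its $a$-value are
$$\sum_{x\ge1}N(x)\qquad\text{and}\qquad\sum_{x\ge1}\binom{N(x)}2,$$
minus the same sums for the symbol of rank $0$ with as many entries. We saw that no
position below the highest bead is empty in both rows. So as $x$ decreases, $N(x)$
grows in steps of $2$, except for a step of $1$ with $N(x)=m+\hlf$ for each
$m\in\De$. Put
$$\Phi(N)=\tfrac14N(N+2),\qquad\Psi(N)=\tfrac1{24}N(N+2)(2N-1).$$
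With $m=N-\hlf$ one checks that
\begin{align*}
 N&=\Phi(N)-\Phi(N-2)=\Phi(N)-\Phi(N-1)+\hlf m,\\
 \tbinom N2&=\Psi(N)-\Psi(N-2)=\Psi(N)-\Psi(N-1)+\tfrac1{16}(4m^2-4m-1).
\end{align*}
So both sums telescope. The symbol of rank $0$ has $\De=\{\hlf\}$ for odd defect
and $\De=\emptyset$ for even defect. This gives the formulas for $\Sigma(\De)$ and
$a(\De)$ in Table~\ref{tab:adm}.

Finally we determine the sign $\eps=(-1)^{\kappa/2}$ for even $\kappa$. Pushing all
beads down gives $\kappa=y_1+\sum_{k\ge1}(g_k^1-g_k^0)$. Put $x_0=0$ and
$x_k=(-1)^{k-1}y_k$. Then $x_k$ is eventually constant, equal to $\pm b(\De)$, and
$|x_{k+1}-x_k|=\beta_k-\alpha_k$. Therefore
$$\kappa=\sum_{k\ge0}(-1)^k(x_{k+1}-x_k)\equiv\pm b(\De)+2w(\De)\pmod4,$$
and so $\eps=(-1)^{w(\De)+b(\De)/2}$.
\end{proof}

\section{Cuspidal modules at the prime $2$}\label{sec:two}

\subsection{Anisotropic unipotent elements}
Call a unipotent element of $G$ \emph{anisotropic} if it lies in no proper
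$1$-split Levi subgroup. Let $\cC(G)$ be the space of unipotently supported class
functions killed by all proper Harish-Chandra restrictions. The \emph{top classes}
of a class function are the maximal unipotent classes of $\bG$ meeting its support.

\begin{lem}\label{lem:aniso}
 Let $\bG$ be connected reductive.
 \begin{enumerate}
 \item[\rm(a)] On a top class, a function $f\in\cC(G)$ is supported on anisotropic
  elements.
 \item[\rm(b)] Restriction is an isomorphism from $\cC(G)$ to the space of class
  functions on the set of anisotropic elements.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Let $u\in L$ lie in a top class $C$, where $\bL\bU$ is a proper $F$-stable
parabolic subgroup. We have $\sum_{x\in U}f(ux)=0$. A cocharacter defining $\bL\bU$
contracts $ux$ to $u$, so $f(ux)=0$ unless $ux\in C$. In that case $ux$ is
$\bU$-conjugate to $u$, since a point conjugate to its limit under a cocharacter is
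so by the corresponding unipotent radical \cite[Thm.~3.3]{BMRT}. The cocharacter
contracts $C_\bU(u)$, which is thus connected. So $ux$ is $U$-conjugate to $u$, and
$f(u)=0$.

(b) The map is injective by (a). By the Mackey formula, the space of unipotently
supported class functions is isomorphic to $\bigoplus_\bL\cC(L)^{N_G(\bL)}$, where
$\bL$ runs over the Levi subgroups up to conjugacy. The minimal Levi subgroups
containing $u$ are the centralisers of the maximal split tori of $C_\bG(u)$, so
they are conjugate under $C_G(u)$. Hence the number of unipotent classes of $G$ is
the sum over $\bL$ of the number of $N_G(\bL)$-orbits of anisotropic classes of
$L$. By induction the terms for $\bL\ne\bG$ in the two counts agree. So do those
for $\bG$.
\end{proof}

\subsection{The $a$-values}
Now let $\bG$ be adjoint of type $B_n$, $C_n$ or $D_n^\eps$, with $q$ odd and
$\ell=2$. Write $C_u$ for the $\bG$-class of $u$ and $D_G$ for Alvis--Curtis
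duality. We need two known facts.

First, the unipotent simple modules are equal in number to the unipotent classes of
$G$. Moreover, for each unipotent $u\in G$ there is an irreducible character
$\chi_u$ in the unipotent blocks with wave front set $C_u$, such that for
$u'\in C_u^F$ the multiplicity $\langle\gamma_{u'},\chi_u\rangle$ is $1$ if $u'$ is
$G$-conjugate to $u$ and $0$ otherwise (\cite{Ge94,GH}, see \cite[2.6--2.8]{Ch}).
So $\chi_u^0$ has a constituent $S_u$ whose Brauer character $\vhi_u$ has the same
multiplicities for $u'\in C_u^F$, and is orthogonal to $\gamma_{u'}$ for
$u'\notin\overline{C_u}$. The $S_u$ exhaust the unipotent simple modules, and the
$\vhi_u$ restrict to a basis of the class functions on unipotent elements. The last
statement also holds for Levi subgroups: these have connected centre, so one passes
to the simple factors of the adjoint quotient, using unipotent characters as the
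$\chi_u$ in type $A$.

Secondly, Lusztig's formula for $\gamma_u$ shows that $D_G\gamma_u$ vanishes on
every class whose closure does not contain $u$, and that
\begin{equation}\label{eq:avg}
 \sum_{g\in C_u^F}D_G\gamma_u(g)\ne0
\end{equation}
(see \cite[\S\S6--9]{Lu92} and \cite[\S3]{Ge96}, and \cite{Ta} for all good $p$).
The $D_G\gamma_u$ are a basis of the unipotently supported class functions. By
triangularity, those with $u\in C^F$ restrict to a basis of the class functions on
$C^F$. Consequently, for any class function $f$,
\begin{equation}\label{eq:top}
 \text{the top classes of $D_Gf$ are the maximal $C_u$ with
 $\langle\gamma_u,f\rangle\ne0$.}
\end{equation}

\begin{prop}\label{prop:two}
 The classes $C$ containing an anisotropic element are those listed in
 Theorem~\ref{thm:main}(e). The $a$-values of the cuspidal unipotent simple
 $\kk G$-modules are exactly the numbers $a_{d(C)}$ for these classes.
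\end{prop}

\begin{proof}
Let $I$ be the corresponding isometry group. The reductive centraliser of $u$ in
$I$ is the product of the isometry groups of the multiplicity spaces of the Jordan
blocks. It contains no non-trivial split torus exactly when each non-zero
multiplicity space is an orthogonal line or an anisotropic orthogonal plane. In type
$D$, the presence of a line allows both signs $\eps$, while $s$ planes alone give
the sign $(-1)^s$. This proves the first claim. These classes are even, hence
special.

Next, $a_{S_u}=a_{d(C)}$ whenever $C=C_u$ is special. Indeed, any character
involving $S_u$ occurs in $\gamma_u$, so $a_{S_u}\ge a_{d(C)}$. Let $R$ be the
almost character of the Springer representation of the trivial local system on $C$.
On unipotent elements it vanishes outside $\overline C$ and is a non-zero constant
on $C^F$. Thus $\langle\gamma_u,D_GR\rangle\ne0$ by \eqref{eq:avg}. As $D_GR$ is a
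combination of unipotent characters with wave front set $C$, one of them, say
$\rho$, occurs in $\gamma_u$. All constituents $S_{u'}$ of $\rho^0$ have
$u'\in\overline C$, so $S_u$ is among them.

It remains to show that $C^F$ contains some $u$ with $S_u$ cuspidal if and only if
it contains an anisotropic element. If $S_u$ is cuspidal then
$D_G\vhi_u=\pm\vhi_u$. So $C_u$ is a top class of $\vhi_u$ by \eqref{eq:top}, and
Lemma~\ref{lem:aniso}(a) applies.

Conversely, suppose $C^F$ contains anisotropic elements. Let $f\in\cC(G)$ be $1$ on
them and $0$ on all other anisotropic elements. Its only top class is $C$, and
$D_Gf=\pm f$. Write $f$ as the restriction of $\xi=\sum n_u\vhi_u$ to unipotent
elements. By \eqref{eq:top} and triangularity, $n_u\ne0$ for some $u\in C^F$. The
proper Harish-Chandra restrictions of $\xi$ vanish on unipotent elements, and hence
vanish. Pull $\xi$ back to the symplectic or special orthogonal group $I^\circ$ and
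induce it to $I$. No cancellation occurs in the first step, as the image of $I^\circ$
has index at most $2=\ell$ in $G$. None occurs in the second, as $f$, and hence
$\xi$, is $I$-invariant. The result satisfies condition (1) of
Proposition~\ref{prop:span}, and (2) is void. So all $S_u$ with $n_u\ne0$ are
cuspidal.
\end{proof}

\section{Bad characteristic and proof of the main theorem}\label{sec:bad}
Let $\bG$ have connected centre, and let $G'$ be the group with the same root datum
and twist over $\FF_{q'}$. Eteve \cite[Thm.~1.2.1]{Et} proved that if $q'$ is
sufficiently close to $q$ in the $\ell$-adic topology, then the categories of
unipotent $\FF_\ell$-representations of $G$ and $G'$ are equivalent, by an
equivalence preserving the cohomology complexes of Deligne--Lusztig varieties.

\begin{prop}\label{prop:transfer}
 For $q'$ sufficiently close to $q$ we have $c_\ell(G)=c_\ell(G')$.
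\end{prop}

\begin{proof}
For $x$ in the Weyl group $W$ put $R_x=R_{T_x}^G(1)$ and
$Q_x=\sum_\vartheta R_{T_x}^G(\vartheta)$, summed over the characters $\vartheta$
of $\ell$-power order. Then $Q_x$ is the virtual projective character of the
unipotent part of the Deligne--Lusztig complex for $x$, and
$Q_x^0=|T_x|_\ell R_x^0$. We may assume that $|T_x|_\ell$ is the same for $q$ and
$q'$. After extending scalars to $\kk$, the equivalence gives a bijection of simple
modules preserving $\langle Q_x,S\rangle$ and $\langle P_S,R_x\rangle$, where $P_S$
is the projective cover of $S$. We show that these numbers determine both the
cuspidality of $S$ and $a_S$.

If $x$ lies in the Weyl group $W_L$ of a proper standard Levi subgroup $L$, then
$Q_x$ is Harish-Chandra induced from the analogous virtual projective character
$Q_x^L$ of $L$. So it is orthogonal to cuspidal modules. Conversely, the part of the
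regular character of $L$ in the unipotent blocks is a linear combination of the
$Q_x^L$. So if $\langle Q_x,S\rangle=0$ for all $x\in W_L$, then
$\dim\sR_L^G(S)=0$.

The almost characters $R_E$ are combinations of the $R_x$ with coefficients
independent of $q$, and each lies in the span of one family \cite[4.23]{Lu84}. In a
given $F$-stable family choose $E$ such that $E\otimes\mathrm{sgn}$ is special. Then
$R_E$ is the only almost character contributing to the highest term of the degree
polynomial of a character $\rho$ in the family (\cite[4.26]{Lu84} and duality).
That term is positive. So, up to a common scalar, all $\rho$ in the family have
positive coefficient in $R_E$. Hence $P_S$ involves the family if and only if
$\langle P_S,R_E\rangle\ne0$, and this determines $a_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{DM}, $P_S$ is a summand of $R_L^G(P_X)$, and Harish-Chandra induction
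does not lower $a$-values \cite[Cor.~8.7]{Lu84}. So $a_S\ge a_X\ge c_\ell(L)$.

To compute $c_\ell(G)$ we may assume that $p$ is good, by \S\ref{subsec:a},
Proposition~\ref{prop:transfer} and Dirichlet's theorem. Then (d) and (e) follow
from Propositions~\ref{prop:unitary} and~\ref{prop:two}.

In (a), $G$ has a cuspidal unipotent character with the stated $a$-value, and its
modular constituents are cuspidal. The opposite inequality is
\cite[Thm.~2.2 and Table~3]{DM}. Type $\tw3D_4$ is not in that table. There the only
$F$-stable classes with $a_{d(C)}<3$ are the trivial and the minimal class. Both
meet a proper Levi subgroup and have connected centralisers, so neither is cuspidal.

In (b), the cuspidal module exists exactly for the stated $n$ and is labelled by the
Steinberg character \cite{Di,Ja}. In (c), the cuspidal unipotent simple modules are
the reductions of the cuspidal unipotent characters, by Gruber and Hiss \cite{GrHi}.
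In both cases Lemma~\ref{lem:tri} gives the $a$-value.
\end{proof}

\section{The size of the bound in classical groups}\label{sec:values}
Let $G$ be as in Table~\ref{tab:adm}. Cuspidal unipotent characters occur for
$n=n_s$ and have $a$-value $a_s$, as given in Table~\ref{tab:cusp}. The table also
defines a constant $\gamma$.

\begin{table}[htbp]
\[\renewcommand{\arraystretch}{1.3}\begin{array}{c|ccc}
 &n_s&a_s&\gamma\\ \hline
 \tw2A_{n-1}&\frac12s(s+1)&\frac16s(s^2-1)&\sqrt2/3\\
 B_n,\ C_n&s(s+1)&\frac16s(s+1)(4s-1)&2/3\\
 D_n^\eps&s^2&\frac16s(s-1)(4s+1)&2/3
\end{array}\]
\caption{Cuspidal unipotent characters ($\eps=(-1)^s$ in type $D$)}\label{tab:cusp}
\end{table}

\begin{cor}\label{cor:closed}
 Let $s$ be minimal with $n_s\ge n$. Assume that $\ell$ is odd or that $G$ has type
 $\tw2A_{n-1}$. Then
 $$c_\ell(G)\ \ge\ a_s-\binom{n_s-n}{2}.$$
 Equality holds if $\ell\mid q+1$, provided that $\eps=(-1)^n$ in type $D_n^\eps$.
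\end{cor}

\begin{proof}
This is clear for linear primes, so let $\ell$ be unitary. Put $h=1$ in type $\tw2A$
and $h=2$ otherwise. All gaps of admissible sets have length divisible by $h$. Let
$j=n_s-n$. Take the first $s$, $2s+1$ or $2s$ elements of $\cP$, according to the
row of Table~\ref{tab:cusp}. If $j>0$, remove $j$ when $h=1$ and $j\pm\hlf$ when
$h=2$. The resulting set $\De^0$ has the sum required in Table~\ref{tab:adm}, and
$a(\De^0)=a_s-\binom j2$. If $\ell\mid q+1$ then $e=h$ and $\De^0$ is admissible;
in type $D$ it has $b=0$ and $w=n$.

It remains to show that $a(\De)\ge a(\De^0)$ for all $\De\in\cA(G)$. Equality of the
sums gives $|\De|\equiv|\De^0|\pmod h$, and then $|\De|\le|\De^0|$. List the elements
as $m_1>m_2>\cdots$ and $m_1^0>m_2^0>\cdots$. Then $m_i\equiv m_i^0\pmod h$ for
$i\le|\De|$. Now $\De^0$ has at most one gap, of length $h$. So $m_i<m_i^0$ forces
$m_{i'}\le m_{i'}^0$ for all $i'\ge i$. Hence $\De$ dominates $\De^0$, and
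$\sum m_i^2\ge\sum(m_i^0)^2$. Together with $|\De|\le|\De^0|$ this gives the claim.
\end{proof}

\begin{cor}\label{cor:order}
 Let $\ell$ be unitary. Put $e'=e$ in type $\tw2A$ and $e'=e/2$ otherwise. Then
 $c_\ell(G)$ is finite if and only if $n=n_t+e'w$ for some integers $t,w\ge0$, where
 $2t<e'$ in types $\tw2A$, $B$, $C$, while $2t\le e'$ and $(-1)^{t+w}=\eps$ in type
 $D_n^\eps$. If $w$ is chosen minimal, then
 $$c_\ell(G)=\gamma n^{3/2}+O(en)\qquad\text{and}\qquad
   c_\ell(G)\asymp n^{3/2}+e^2w,$$
 with absolute implied constants.
\end{cor}

\begin{proof}
Put $b=t+\hlf$, $2t+1$ or $2t$, according to the type. The stated condition is
\eqref{eq:sum} for a member of $\cA(G)$ with invariants $(b,w)$, so it is necessary.
Conversely, we construct such a member $\De$. If $w=0$ take $\cP\cap(0,b)$.
Otherwise let $k\ge1$ be minimal such that $T=b+ek$ satisfies
$j:=w(\cP\cap(0,T))-w\ge0$. Then $j<T-\frac e2$ by \eqref{eq:sum}. Remove from
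$\cP\cap(0,T)$ the interval $(\frac e2-j,\frac e2+j)$ if $j<\frac e2$, and the
interval $(j-\frac e2,j+\frac e2)$ otherwise. The result $\De$ is admissible with
$b(\De)=b$. The sum has dropped by $ej$, so $w(\De)=w$.

Let $N$ be the common sum of the sets in $\cA(G)$. Up to $O(n)$, the function $a$
is $\frac12\sum m^2$ in type $\tw2A$ and $\frac14\sum m^2$ otherwise. With
$\tau=\sqrt{2N}$, any set in $\cA(G)$ satisfies
$$\sum m^2=\tau N+\sum m(m-\tau)\ \ge\ \tau N-\tfrac16\tau^3-O(N)
  =\tfrac13\tau^3-O(N).$$
It also satisfies $\sum m^2\ge e^2w/4$, since an element contributing $i\ge1$ to
its invariant $w$ is at least $e(i-\hlf)$. These are the required lower bounds, as
$c_\ell(G)\ge1$ and $e^2w\le N^2$ take care of bounded $n$.

The upper bounds are clear if $w=0$. Otherwise our set $\De$ has $T\le\tau+e+1$ and
$\sum m^2\le\min(\frac13T^3,NT)$, which gives the first estimate. If $k\ge2$ then
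$T\le2(T-e)$, so $\sum m^2=O(n^{3/2})$. If $k=1$, the elements of $\De$ below
$\frac e2$ form an initial segment of $\cP$ and contribute $O(n^{3/2})$. There are at
most $w$ other elements, each less than $\frac32e$. This gives the second estimate.
\end{proof}

\begin{rem}
The bound $a_{\min}$ of \cite[Prop.~3.1]{DM} is asymptotic to $\gamma n^{3/2}$. In
type $B_n$, if $e'$ is an odd prime dividing $n$, then $t=0$ and
$c_\ell(G)\asymp n^{3/2}+en$. So the finite ratios $c_\ell(G)/a_{\min}$ are
unbounded. Even for odd $\ell\mid q+1$, Corollary~\ref{cor:closed} improves on
$a_{\min}$ by $\binom{s+1}2$ in type $B_{s(s+2)}$. On the other hand, in types $B$
and $C$ the classes of Theorem~\ref{thm:main}(e) are the cuspidal classes, so
$c_2(G)=a_{\min}$. For general $e$ we have no closed expression for the finite
minimum in Theorem~\ref{thm:main}(d). Table~\ref{tab:values} gives some values.
\end{rem}

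\begin{table}[htbp]
\[\begin{array}{l|ccccccccc}
 n&2&3&4&5&6&7&8&9&10\\ \hline
 B_n,\ \ell=2&1&3&6&7&7&11&13&18&21\\
 C_n,\ \ell=2&1&4&5&7&7&12&15&16&20\\ \hline
 B_n,C_n,\ e=2&1&4&6&7&7&12&16&19&21\\
 B_n,C_n,\ e=4&1&\infty&6&\infty&7&\infty&19&\infty&21\\
 B_n,C_n,\ e=6&1&4&\infty&16&7&\infty&28&19&\infty
\end{array}\]
\caption{$c_\ell(G)$ in types $B_n$ and $C_n$}\label{tab:values}
\end{table}

\end{document}
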